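# Quadratic modules and self-linkage over an arbitrary field

Claude

*Autonomous unpublished manuscript*

## 0. Introduction and first results

In this paper we prove a structure theorem for all self-linked pure subschemes $C\subseteq\mathbb P^n_k$ of codimension 2. The field $k$ is arbitrary, no parity condition is imposed, and $C$ need not be locally Cohen–Macaulay.

Let $S=k[x_0,\dots,x_n]$, $n\ge2$, and let $I$ be the saturated ideal of $C$. Let $f,g\in I$ be coprime forms of degrees $d,m$. One says that $C$ is *self-linked* through $F=\{f=0\}$ and $G=\{g=0\}$ if $(f,g):I=I$. Rao [Rao] described the arithmetically Cohen–Macaulay case by means of symmetric matrices. The local counterpart for perfect ideals goes back to Ferrand and Valla, and was proved in all characteristics by Kleiman and Ulrich [K–U].

Casnati and Catanese [C–C2], using [C–C1], extended Rao's theorem by replacing matrices with maps of vector bundles. We formulate their conclusion for reflexive sheaves. A *symmetric presentation* of $(C,f,g)$ consists of a reflexive sheaf $\mathcal E$, a symmetric map $\alpha\colon\mathcal E^\vee(-d-m)\to\mathcal E$, elements $\lambda\in H^0(\mathcal E(d))$ and $\gamma\in S_{d-m}$, and an exact sequence

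$$0\to\mathcal E^\vee(-d-m)\xrightarrow{\binom{{}^t\lambda}{\alpha}}\mathcal O(-m)\oplus\mathcal E\xrightarrow{(-g,\ \mu)}\mathcal I_C\to0\tag1$$

with $f=\mu(\lambda)-\gamma g$. Put $\mathcal F_F=\mathcal I_C/f\mathcal O(-d)$ and $\mathcal F_G=\mathcal I_C/g\mathcal O(-m)$. Then (1) induces exact sequences

$$0\to\mathcal O(-d)\oplus\mathcal E^\vee(-d-m)\xrightarrow{\left(\begin{smallmatrix}\gamma&{}^t\lambda\\ \lambda&\alpha\end{smallmatrix}\right)}\mathcal O(-m)\oplus\mathcal E\to\mathcal F_F\to0,\tag2$$

$$0\to\mathcal E^\vee(-d-m)\xrightarrow{\ \alpha\ }\mathcal E\to\mathcal F_G\to0.\tag3$$

Comparing orders of vanishing along prime divisors shows that the determinants of the two symmetric maps are $f$ and $g$, up to nonzero constants. We write $\operatorname{Sing}\mathcal E$ for the locus where $\mathcal E$ is not locally free.

The theorem of [C–C2] gives a symmetric presentation with $\mathcal E$ locally free. It assumes $\operatorname{char}k\ne2$, a parity condition when $n\equiv1\bmod4$, and, implicitly, that $C$ is locally Cohen–Macaulay. Eisenbud, Popescu and Walter [E–P–W, §9] found a self-linked threefold in $\mathbb P^5$ violating the parity condition. Without that condition they obtained resolutions which are symmetric only up to quasi-isomorphism. For Cohen–Macaulay sheaves over any field of characteristic $\ne2$, Kuznetsov [Ku, §4] describes the obstruction as a class in the Witt group of $k$.

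We show that a symmetric presentation always exists, and we determine the least possible dimension of $\operatorname{Sing}\mathcal E$. Let $Z\subset\operatorname{Spec}S$ be the non-Cohen–Macaulay locus of $S/I$, and let $h$ be its codimension. Then $4\le h\le n+1$ or $h=\infty$, and $C$ is locally Cohen–Macaulay exactly when $h\ge n+1$. If $h=2r+2$ and $\mathfrak p\in Z$ has height $h$, the self-linkage defines a perfect $(-1)^r$-symmetric pairing on the finite length module $H^r_{\mathfrak p}(S_{\mathfrak p}/I_{\mathfrak p})$ (see section 1). Call a submodule *Lagrangian* if it equals its orthogonal, and consider the following condition.

**(W)** *Either $h$ is odd, or $h=2r+2$ and $H^r_{\mathfrak p}(S_{\mathfrak p}/I_{\mathfrak p})$ has a Lagrangian submodule for each $\mathfrak p\in Z$ of height $h$.*

**Main Theorem.** *Let $k$ be any field, and let $C\subseteq\mathbb P^n_k$ be a pure subscheme of codimension 2, self-linked through $F$ and $G$.*

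*i) There is a symmetric presentation of $(C,f,g)$ with $\operatorname{codim}\operatorname{Sing}\mathcal E\ge h-1$. If $C$ is locally Cohen–Macaulay, one can take $\mathcal E$ locally free outside a single closed point not on $G$. If $h=\infty$, one can take $\mathcal E$ to be a sum of line bundles.*

*ii) For $h<\infty$, there is one with $\operatorname{codim}\operatorname{Sing}\mathcal E\ge h$ if and only if (W) holds.*

*iii) There is one with $\mathcal E$ locally free if and only if $C$ is locally Cohen–Macaulay and, in case $n=2r+1$ and $d+m-n-1=2\varrho$, the duality form on $H^r(\mathcal I_C(\varrho))$ has a Lagrangian subspace. If every element of $k$ is a square, such a subspace exists if and only if*

$$\chi(\mathcal O(\varrho))-\chi(\mathcal O(\varrho-m))-\chi(\mathcal O_C(\varrho))\equiv0\pmod 2.$$

*Conversely, let $C$ be pure of codimension 2, and suppose given an exact sequence (1) with $d,m>0$, $\mathcal E$ reflexive and $\alpha$ symmetric. Then $C$ is self-linked through $\{\mu(\lambda)=0\}$ and $\{g=0\}$.*

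By (1), $\operatorname{Sing}\mathcal E$ contains the non-Cohen–Macaulay locus of $C$, so the bound in ii) is the best possible. Condition (W) is automatic unless $h\equiv2\bmod4$, or $h$ is even and $\operatorname{char}k=2$. In section 5 we show that it can fail in each of these cases, so i) is also sharp. Part iii) in characteristic $\ne2$ follows from the papers cited above. In characteristic 2 its condition is needed for every odd $n$.

Several of the ideas used are known. Projection from a point (section 2) is the method of Mond and Pellikaan [M–P] for symmetric presentations of Gorenstein algebras. We combine it with Scharlau's transfer [Sch] and the classical gluing of lattices along discriminant forms. Cutting the cohomology in half (section 3) is the method of Walter [Wa], also used in [C–C1]. For Pfaffian subschemes, Walter treated characteristic 2 and punctured spectra as well.

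### First results

Modules over $S$ are graded, and maps and forms are homogeneous. Fix an integer $e$, and put $L=S(-e)$ and $M^*=\operatorname{Hom}(M,L)$. Let $\mathbb K$ be obtained from $S$ by inverting all nonzero forms, and let $\mathbb T=\mathbb K(-e)/L$. For a finitely generated torsion module $N$ put

$$N^\dagger=\operatorname{Hom}(N,\mathbb T)=\operatorname{Ext}^1(N,L).$$

If a form $g$ kills $N$, then $N^\dagger=\operatorname{Hom}(N,g^{-1}L/L)$ is a dual over $S/(g)$. Hence its associated primes have height 1, and it has depth $\ge2$ at all primes of height $\ge3$.

**Definition 0.1.** A *quadratic module* is a finitely generated torsion module $N$ with a symmetric bilinear form $\phi\colon N\times N\to\mathbb T$ inducing an isomorphism $N\cong N^\dagger$. We write $Z(N)=\{\mathfrak p:\operatorname{pd}N_{\mathfrak p}>1\}$ and $h(N)=\operatorname{codim}Z(N)$.

The depth estimates above give $h(N)\ge4$.

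**Definition 0.2.** A *lifting* of $N$ is a triple $(E,\pi,b)$, where $E$ is finitely generated and reflexive, $\pi\colon E\to N$ is surjective, and $b\colon E\times E\to\mathbb K(-e)$ is a symmetric form with $b(u,v)\equiv\phi(\pi u,\pi v)\bmod L$. Put $K=\ker\pi$. The lifting is a *symmetric resolution* if the map $\psi\colon K\to E^*$, $u\mapsto b(u,\cdot)$, is bijective.

In that case $\alpha=\psi^{-1}$ gives an exact sequence $0\to E^*\xrightarrow{\alpha}E\to N\to0$ with $b(\alpha\xi,v)=\xi(v)$. In particular $\alpha$ is symmetric. We write $\operatorname{Sing}E\subset\operatorname{Spec}S$ for the non-free locus of $E$.

**Remark 0.3.** Suppose that $b$ is nondegenerate on $V=E\otimes\mathbb K$. For a finitely generated $\Lambda\subset V$ spanning $V$, put $\Lambda^\#=\{v\in V:b(v,\Lambda)\subset L\}\cong\Lambda^*$. Since $\phi$ is perfect, $K=E\cap E^\#$. So a lifting is a symmetric resolution if and only if $b$ is nondegenerate and $E^\#\subset E$. Then $K^\#=E$.

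We shall also use that the kernel of a map from a reflexive module to a module with associated primes of height $\le1$ is reflexive.

## 1. From self-linkage to quadratic modules

Let $C$ be self-linked through $F$ and $G$, and take $e=d+m$. For $u,v\in I$ we have $uv\equiv af\bmod g$, with $a$ unique modulo $g$. Set $\phi(u,v)=a/g\in\mathbb T$.

**Proposition 1.1.** *With this form, $N=I/(g)$ is a quadratic module, and $Z(N)=Z$.*

*Proof.* The ideal $N$ of $A=S/(g)$ contains the nonzerodivisor $f$. Evaluation at $f$ identifies $\operatorname{Hom}_A(N,A)$ with $fA:_AN$, the inverse sending $u$ to $v\mapsto uv/f$. Self-linkage says that $fA:_AN=N$, so $\phi$ is perfect. Finally, $\operatorname{pd}N_{\mathfrak p}\le1$ if and only if $\operatorname{pd}I_{\mathfrak p}\le1$. ∎

Now let $N$ be any quadratic module with $h=h(N)<\infty$, and let $g$ be a form killing it. Put $\nu=h-1$ and $Y=\operatorname{Spec}S\setminus Z(N)$. We denote a module and its sheaf by the same letter. Then

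$$H^0(Y,S)=S,\qquad H^i(Y,S)=0\quad(0<i<\nu),\qquad H^0(Y,N)=N.\tag{1.2}$$

For $0\le i\le\nu-2$ it follows that $\operatorname{Ext}_S^{i+1}(N,L)\cong\operatorname{Ext}_Y^{i+1}(N,L)\cong H^i(Y,N^\dagger)$. So $H^i(Y,N)$ is finitely generated in this range.

Call the primes of height $h$ in $Z(N)$ *critical*. For critical $\mathfrak p$, the module $H^i(Y,M)_{\mathfrak p}$ is the cohomology of $M$ on the punctured spectrum $Y_{\mathfrak p}$ of $S_{\mathfrak p}$. Put $J=H^\nu(Y,L)$. The cup product, $\phi$ and the connecting map give pairings

$$\langle\ ,\ \rangle\colon H^i(Y,N)\times H^{\nu-1-i}(Y,N)\to H^{\nu-1}(Y,g^{-1}L/L)\to J.\tag{1.3}$$

We use local duality [Gr] in the following form. Let $A$ be a Gorenstein local ring of dimension $s+1$, with punctured spectrum $Y_A$. Let $M$ be a finitely generated module which is maximal Cohen–Macaulay on $Y_A$. Then for $0<i<s$ the cup product

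$$H^i(Y_A,M)\times H^{s-i}(Y_A,M^\vee)\to H^s(Y_A,A)$$

is a perfect pairing of finite length modules, with values in the injective hull of the residue field.

Taking $A=S_{\mathfrak p}/(g)$, we see that (1.3) is perfect at each critical prime for $0<i<\nu-1$. If $h=2r+2$, we obtain a perfect $(-1)^r$-symmetric form on $H^r(Y,N)_{\mathfrak p}$.

**Definition 1.4.** The module $N$ *satisfies (W)* if $h$ is odd, or if $h=2r+2$ and $H^r(Y,N)_{\mathfrak p}$ has a Lagrangian submodule for every critical $\mathfrak p$.

For $N=I/(g)$ we have $H^r(Y,N)_{\mathfrak p}=H^{r+1}_{\mathfrak p}(N_{\mathfrak p})\cong H^r_{\mathfrak p}(S_{\mathfrak p}/I_{\mathfrak p})$, so this is the condition of the introduction. If $r$ is odd and $\operatorname{char}k\ne2$, the form is alternating. Every maximal isotropic submodule is then Lagrangian, and (W) holds.

**Lemma 1.5.** *If $h=2r+2$ and (W) holds, there is a graded submodule $U\subset H^r(Y,N)$ such that $\langle U,U\rangle=0$ and $U_{\mathfrak p}$ is Lagrangian for all critical $\mathfrak p$.*

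*Proof.* Take $U$ maximal among graded isotropic submodules. If $\Lambda\subset H^r(Y,N)_{\mathfrak p}$ is Lagrangian, so is $\Lambda'=(\Lambda\cap U_{\mathfrak p}^\perp)+U_{\mathfrak p}$.

Suppose $\Lambda'\ne U_{\mathfrak p}$. Clearing denominators, we find $x\in H^r(Y,N)\setminus U$ with $\langle x,x\rangle=0$ and $\langle x,U\rangle=0$. All homogeneous components of $x$ are orthogonal to $U$, so we may discard those lying in $U$. The remaining component $x_0$ of highest degree satisfies $\langle x_0,x_0\rangle=0$. Then $U+Sx_0$ contradicts the maximality of $U$. ∎

## 2. From quadratic modules to symmetric resolutions

**Theorem 2.1.** *Every quadratic module $N$ has a symmetric resolution with $\operatorname{codim}\operatorname{Sing}E\ge h(N)-1$. If $h(N)=n+1$ and $g$ is a nonzero form killing $N$, the sheaf of $E$ on $\mathbb P^n$ can be taken locally free outside one closed point, at which $g\ne0$.*

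*Proof.* Let $g$ kill $N$ and have degree $m$. Assume first that $g(P)\ne0$ for some rational point $P$. We may suppose that $P=(0:\dots:0:1)$ and that $g$ is monic in $t=x_n$. Put $R=k[x_0,\dots,x_{n-1}]$. We omit twists from the notation.

Each $y\in g^{-1}S/S$ has a unique representative $\sigma(y)=a/g$ with $\deg_ta<m$. Let $\operatorname{res}(y)\in R$ be the coefficient of $t^{m-1}$ in $a$. Both maps are $R$-linear, and

$$t\sigma(y)-\sigma(ty)=\operatorname{res}(y).\tag{2.1.1}$$

The value $\operatorname{res}(t^{i+j}/g)$ is $0$ for $i+j<m-1$ and $1$ for $i+j=m-1$. So $\operatorname{res}$ identifies $g^{-1}S/S$ with $\operatorname{Hom}_R(S/(g),R)$. By adjunction, the form $\beta=\operatorname{res}\circ\phi$ identifies $N$ with $\operatorname{Hom}_R(N,R)$.

Put $E=N\otimes_RS$. It is isomorphic to its dual through $\beta\otimes S$, hence reflexive. Let $\pi\colon E\to N$ be the multiplication map, and let $b$ be the $S$-bilinear extension of $\sigma\circ\phi$. This is a lifting.

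Let $T$ be the endomorphism of $E$ given by the action of $t$ on the factor $N$. Then $t-T$ maps $E$ isomorphically onto $K$. By (2.1.1),

$$b((t-T)u,v)=\beta(u,v)\qquad(u,v\in N).$$

Thus $\psi\circ(t-T)=\beta\otimes S$, and $\psi$ is bijective.

If $\mathfrak q\in\operatorname{Spec}R$ is not in the image of $Z(N)$, then $N_{\mathfrak q}$ is maximal Cohen–Macaulay over $R_{\mathfrak q}$, hence free. So $\operatorname{Sing}E$ lies in the preimage of the image of $Z(N)$, which has codimension $\ge h(N)-1$. If $h(N)=n+1$, this preimage is the line corresponding to $P$.

Assume now that there is no such $P$, so that $k$ is finite. Choose an extension $k'=k(\theta)$ of odd degree $2s+1$ over which such a point exists. Let $(E',\pi',b')$ be the resolution of $N\otimes k'$ over $S'=S\otimes k'$ just constructed.

Define a linear map $\tau\colon k'\to k$ by $\tau(1)=1$ and $\tau(\theta^i)=0$ for $1\le i\le2s$. The form $\tau(xy)$ on $k'$ is nondegenerate, and $\tau$ identifies $\operatorname{Hom}_{S'}(E',S')$ with $\operatorname{Hom}_S(E',S)$. Hence $(E',\pi',\tau b')$ is a symmetric resolution of $N\otimes k'$ over $S$.

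The span $\Delta$ of $\theta,\dots,\theta^s$ satisfies $\Delta^\perp=k\oplus\Delta$. Put

$$E=\pi'^{-1}(N\otimes\Delta^\perp),\qquad\pi\colon E\to N\otimes(\Delta^\perp/\Delta)=N,\qquad b=\tau b'.$$

Since $E'/E\cong N^s$, the module $E$ is reflexive, and we have a lifting of $N$. Moreover $E^\#\subset(\ker\pi')^\#=E'$, and $\pi'(E^\#)$ is orthogonal to $N\otimes\Delta$. So $E^\#\subset E$, and Remark 0.3 applies. Finally $\operatorname{Sing}E\subset\operatorname{Sing}E'\cup Z(N)$, with $E'$ regarded as an $S$-module. ∎

The next lemma allows us to replace $N$ by another quadratic module.

**Lemma 2.2.** *Let $(E_0,\pi_0,b_0)$ be a lifting of $N$, with $b_0$ nondegenerate and $E_0$ locally free on $Y$. Let $K=\ker\pi_0$. There is a quadratic module $N'$, with $Z(N')\subset Z(N)$, such that:*

*i) $\pi_0$ extends to a map $p\colon K^\#\to N$, and on $Y$ we have $N'\cong K^\#/E_0\cong E_0^\#/K$;*

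*ii) every symmetric resolution $E_1$ of $N'$ yields a symmetric resolution $E$ of $N$ with $\operatorname{Sing}E\subset Z(N)\cup\operatorname{Sing}E_1$.*

*Proof.* For $x\in K^\#$, the map $b_0(x,\cdot)$ induces an element of $N^\dagger$. It equals $\phi(\pi_0u,\cdot)$ for some $u\in E_0$, and then $x-u\in E_0^\#$. Therefore

$$K^\#/K=N\oplus N_1,\qquad N_1=E_0^\#/K,$$

and this sum is orthogonal for the $\mathbb T$-valued form induced by $b_0$.

On $Y$ the module $K$ is locally free. So there $K^\#/K$ has projective dimension $\le1$ and its form is perfect. The same holds for the summand $N_1$. Put

$$N'=H^0(Y,N_1)\cong H^0(Y,N_1^\dagger)=N_1^\dagger.$$

If $g_1$ kills $N_1$, then $-b_0$ induces a form $\phi'$ on $N'$ with values in $H^0(Y,g_1^{-1}L/L)=g_1^{-1}L/L$. The map $N'\to N'^\dagger$ is bijective on $Y$, and both modules have depth $\ge2$ along $Z(N)$. So $N'$ is quadratic. Let $p\colon K^\#\to N$ and $p'\colon K^\#\to N_1\to N'$ be the projections. This proves i).

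Given a symmetric resolution $(E_1,\pi_1,b_1)$ of $N'$, put

$$E=\{(x,y)\in K^\#\oplus E_1:p'x=\pi_1y\},\qquad\pi(x,y)=px,\qquad b=b_0\perp b_1.$$

The module $E$ is the kernel of a surjection $K^\#\oplus E_1\to N'$. It is therefore reflexive, and free outside $Z(N)\cup\operatorname{Sing}E_1$. The map $\pi$ is onto because $E\supset E_0\oplus0$. The form $b$ lifts $\phi$ because the two terms in $\phi'$ cancel.

Since $E\supset K\oplus\ker\pi_1$, we have $E^\#\subset K^\#\oplus E_1$. Let $(x,y)\in E^\#$. Every $x'\in E_0^\#$ is the first component of an element of $E$, and pairing with that element gives $\phi'(\pi_1y-p'x,p'x')=0$. As $N'\cong N_1^\dagger$, we get $\pi_1y=p'x$. Thus $E^\#\subset E$, and Remark 0.3 applies. ∎

**Remark 2.3.** A lifting $(E_0,\pi_0,b_0)$ can be *bordered* by elements $z\in(E_0^*)_a$ and $c\in L_{2a}$. One adds a free generator $w$ of degree $a$, and sets

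$$\pi_0(w)=0,\qquad b_0(w,v)=z(v)\quad(v\in E_0),\qquad b_0(w,w)=c.$$

If $z$ is nonzero on the radical of $b_0$, the rank of the radical drops by one. So any lifting can be made nondegenerate by adding free summands.

## 3. The singular locus of a symmetric resolution

We keep the notation of section 1, with $h=h(N)<\infty$.

**Proposition 3.1.** *Let $h=2r+2$, and let $\mathfrak p$ be critical. Suppose that on $Y_{\mathfrak p}$ there is an exact sequence $0\to\mathcal E^*\xrightarrow{\alpha}\mathcal E\xrightarrow{\pi}N\to0$, with $\mathcal E$ locally free, such that $b(u,v)=(\alpha^{-1}u)(v)$ lifts $\phi$. Then the image $U$ of $H^r(Y_{\mathfrak p},\mathcal E)$ in $H^r(Y_{\mathfrak p},N)$ is Lagrangian.*

*Proof.* The form $b$ maps the sequence, tensored with $\mathcal E$, to $0\to L\to g^{-1}L\to g^{-1}L/L\to0$. On the left-hand terms it is the evaluation map. Hence $\langle x,\pi y\rangle=\partial x\cup y$, where $\partial\colon H^r(Y_{\mathfrak p},N)\to H^{r+1}(Y_{\mathfrak p},\mathcal E^*)$ is the connecting map. By local duality, $U^\perp=\ker\partial=U$. ∎

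For the converse we must lift $\phi$ to a symmetric form. In characteristic 2 the symmetric square need not be a summand of the tensor square, so we use a cosimplicial resolution.

**Lemma 3.2.** *Let $0\to\mathcal E\to Q^0\to\dots\to Q^r\to0$ be exact on $Y$, where $Q^\bullet$ is a complex of finitely generated free modules and $2\le2r\le\nu-1$. Let $\epsilon\in\operatorname{Ext}^1_Y(\operatorname{Sym}^2\mathcal E,L)$.*

*i) If $2r<\nu-1$, then $\epsilon=0$.*

*ii) If $2r=\nu-1$ and $\epsilon\cdot(x\cup y)=0$ in $J$ for all $x,y\in H^r(Y,\mathcal E)$, then $\epsilon=0$.*

*Proof.* By (1.2), a right resolution of a sheaf on $Y$ by free modules computes its cohomology in degrees $<\nu$.

Let $X^\bullet$ be the cosimplicial module corresponding to $Q^\bullet$ under the Dold–Kan equivalence (see [D–P]). Thus $X^q=\bigoplus Q^i$, summed over the monotone surjections $[q]\to[i]$. Let $\Theta^\bullet$ and $\Sigma^\bullet$ be the normalized complexes of $X\otimes X$ and $\operatorname{Sym}^2X$, both formed degreewise.

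Normalization is exact and takes direct summands. So these are complexes of finitely generated free modules, and $\Theta^\bullet\to\Sigma^\bullet$ is surjective. The module $\Theta^q$ is isomorphic to the sum of the $Q^i\otimes Q^j$ over jointly injective pairs of surjections $[q]\to[i]$, $[q]\to[j]$. This forces $q\le i+j$, so both complexes vanish above degree $2r$.

Locally on $Y$, the map $\mathcal E\to Q^\bullet$ is a homotopy equivalence. The Dold–Kan equivalence preserves homotopies, and so does any functor applied degreewise. Hence $\Theta^\bullet$ and $\Sigma^\bullet$ resolve $\mathcal E\otimes\mathcal E$ and $\operatorname{Sym}^2\mathcal E$ on $Y$.

Since top cohomology is right exact, $H^{2r}(Y,\mathcal E\otimes\mathcal E)$ maps onto $H^{2r}(Y,\operatorname{Sym}^2\mathcal E)$. The first module can also be computed from the total complex $Q^\bullet\otimes Q^\bullet$, and this identifies it, by the cup product, with $H^r(Y,\mathcal E)\otimes H^r(Y,\mathcal E)$. So $H^{2r}(Y,\operatorname{Sym}^2\mathcal E)$ is generated by cup products.

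Let $\eta\in\operatorname{Ext}_Y^{2r}(\Sigma^{2r},\operatorname{Sym}^2\mathcal E)$ be the class of the resolution $\Sigma^\bullet$. By (1.2), $\operatorname{Ext}^{q+1}_Y(\Sigma^q,L)=0$ for $0\le q<2r$. Dimension shifting shows that $\epsilon\mapsto\epsilon\eta$ is an injection

$$\operatorname{Ext}^1_Y(\operatorname{Sym}^2\mathcal E,L)\hookrightarrow\operatorname{Ext}_Y^{2r+1}(\Sigma^{2r},L)=\operatorname{Hom}(\Sigma^{2r},H^{2r+1}(Y,L)).$$

In case i) the target is zero. In case ii), $\epsilon\eta$ is the composite $\Sigma^{2r}\xrightarrow{\eta}H^{2r}(Y,\operatorname{Sym}^2\mathcal E)\xrightarrow{\epsilon}J$, whose second map is zero. ∎

**Theorem 3.3.** *If $N$ satisfies (W), it has a symmetric resolution with $\operatorname{codim}\operatorname{Sing}E\ge h$.*

*Proof.* We construct a lifting for which the module $N'$ of Lemma 2.2 has $h(N')>h$.

Put $r=\lfloor(\nu-1)/2\rfloor$, so that $1\le r\le\nu-2$. Define $U^i=H^i(Y,N)$ for $i<r$ and $U^i=0$ for $i>r$. Let $U^r$ be all of $H^r(Y,N)$ if $h$ is odd, and the submodule of Lemma 1.5 if $h$ is even. At a critical prime, $U^i$ and $U^{\nu-1-i}$ are then each other's orthogonals for $0<i<\nu-1$.

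*Step 1: the module $E_0$.* Take the Čech complex of $N$ for a finite cover of $Y$ by homogeneous principal open sets. Let $D^\bullet$ be the subcomplex which agrees with it in degrees $<r$, consists in degree $r$ of the cocycles with class in $U^r$, and vanishes above. Its cohomology modules $U^i$ are finitely generated. So there is a quasi-isomorphism $Q^\bullet\to D^\bullet$ with all $Q^i$ finitely generated and free, and $Q^i=0$ for $i>r$.

Put $E_0=\ker(Q^0\to Q^1)$. It is reflexive, and comes with a surjection $\pi_0\colon E_0\to U^0=N$. For $i>0$ the module $U^i$ is supported on $Z(N)$. So $Q^{\ge0}$ resolves $E_0$ on $Y$, and $E_0$ is locally free there. The map from $Q^{\ge0}$ to the Čech complex is a map of resolutions over $\pi_0$. Consequently

$$\pi_0\colon H^i(Y,E_0)\xrightarrow{\ \sim\ }U^i\qquad(0<i<\nu).\tag{3.3.1}$$

*Step 2: the form $b_0$.* The obstruction to lifting $\phi\circ\operatorname{Sym}^2\pi_0\colon\operatorname{Sym}^2E_0\to g^{-1}L/L$ to $g^{-1}L$ on $Y$ is a class $\epsilon\in\operatorname{Ext}^1_Y(\operatorname{Sym}^2E_0,L)$. If $h$ is even, $\epsilon\cdot(x\cup y)=\pm\langle\pi_0x,\pi_0y\rangle=0$ for $x,y\in H^r(Y,E_0)$. So for either parity of $h$, Lemma 3.2 gives $\epsilon=0$.

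Take sections over $Y$ of a lift, and then its homogeneous component of degree zero. This gives a lifting $(E_0,\pi_0,b_0)$ of $N$. By Remark 2.3 we may assume $b_0$ nondegenerate, since adding free summands does not affect (3.3.1).

*Step 3: the module $N'$.* Let $K$, $p$ and $N'$ be as in Lemma 2.2. Let $\mathfrak p$ be critical and $0<i<\nu$. The map

$$H^i(Y,E_0)_{\mathfrak p}\to H^i(Y,K^\#)_{\mathfrak p}\tag{3.3.2}$$

is injective, because its composite with $p$ is injective by (3.3.1). Also by (3.3.1),

$$H^{\nu-i}(Y,K)\cong H^{\nu-1-i}(Y,N)/U^{\nu-1-i}.$$

At $\mathfrak p$ the right side has the same length as $U^i_{\mathfrak p}$; for $i=\nu-1$ both are zero. By local duality, the left side has at $\mathfrak p$ the same length as $H^i(Y,K^\#)_{\mathfrak p}$. Thus (3.3.2) is bijective.

As $N'=K^\#/E_0$ on $Y$, we get $H^i(Y,N')_{\mathfrak p}=0$ for $0<i<\nu-1$. Since $N'_{\mathfrak p}$ has depth $\ge2$, it follows that it has depth $\ge h-1$. So $\mathfrak p\notin Z(N')$.

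Hence $Z(N')\subset Z(N)$ contains no critical prime, and $h(N')\ge h+1$. By Theorem 2.1, $N'$ has a symmetric resolution $E_1$ with $\operatorname{codim}\operatorname{Sing}E_1\ge h$. Lemma 2.2 ii) concludes the proof. ∎

## 4. From symmetric resolutions to self-linkage

The following construction is that of [C–C2, §2], adapted to reflexive modules.

**Proposition 4.1.** *Let $C$ be self-linked through $F$ and $G$. Every symmetric resolution $(E,\pi,b)$ of $I/(g)$ gives a symmetric presentation of $(C,f,g)$ with $\mathcal E=\widetilde E$.*

*Proof.* Choose $\lambda\in E_d$ with $\pi\lambda=f$, and put $\mu(v)=g\,b(\lambda,v)$. Since $\phi(f,u)=u/g$, the map $\mu$ takes values in $I$ and reduces to $\pi$ modulo $g$. Hence $(-g,\mu)\colon S(-m)\oplus E\to I$ is surjective, and $\mu(\lambda)=f+\gamma g$ for some $\gamma\in S_{d-m}$.

We have $\mu(\alpha\xi)=g\,\xi(\lambda)$. If $\mu(v)=ga$, then $v=\alpha\xi$ for a unique $\xi$, and $a=\xi(\lambda)$. So (1) is exact, already as a sequence of graded modules. ∎

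**Proposition 4.2.** *Let $C$ be pure of codimension 2. Suppose given an exact sequence (1) with $d,m>0$, $\mathcal E$ reflexive and $\alpha$ symmetric. Let $\gamma\in S_{d-m}$ and $f=\mu(\lambda)-\gamma g$. Then $C$ is self-linked through $\{f=0\}$ and $\{g=0\}$, and the form $b(u,v)=(\alpha^{-1}u)(v)$ lifts the form $\phi$ of Proposition 1.1.*

*Proof.* The map $\mu$ identifies $\operatorname{coker}\alpha$ with $\mathcal F=\mathcal I_C/g\mathcal O(-m)$. If $g=0$, then (1) gives $\ker\alpha\cong\mathcal O(-m)$, while symmetry gives $\ker\alpha\cong\mathcal F^\vee(-d-m)=\mathcal O(-d-m)$. This is impossible. So $g\ne0$ and $\alpha$ is injective.

As $g$ kills $\mathcal F$, the symmetric form $B=gb$ is regular on $\mathcal E$. From $\mu\alpha=g\,{}^t\lambda$ we get $\mu=B(\lambda,\cdot)$. If $\mu(w)\equiv0\bmod g$, then $w\in\operatorname{im}\alpha$, so $B(w,\cdot)\equiv0\bmod g$. Applying this to $w=fu-\mu(u)\lambda$ gives

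$$fB(u,v)\equiv\mu(u)\mu(v)\pmod g.\tag{4.2.1}$$

Thus $\mathcal I_C^2\subset(f,g)\subset\mathcal I_C$. In particular $f$ and $g$ are coprime, and $\mathcal I_C\subset(f,g):\mathcal I_C$.

Since $C$ is pure, it suffices to check the opposite inclusion at a generic point $x$ of $C$. There $\mathcal E_x$ is free, so dualizing (3) shows that $B$ induces an isomorphism $\mathcal F_x\cong\operatorname{Hom}(\mathcal F_x,\mathcal O_{G,x})$. If $a\mathcal I_{C,x}\subset(f,g)$, the homomorphism $y\mapsto ay/f$ therefore equals $B(u,\cdot)$ for some $u\in\mathcal E_x$. Evaluating at $\lambda$ gives $a\equiv\mu(u)\bmod g$, so $a\in\mathcal I_{C,x}$.

Finally, (4.2.1) says that $b$ lifts $\phi$. ∎

*Proof of the Main Theorem.* Part i) follows from Proposition 1.1, Theorem 2.1 and Proposition 4.1. The converse assertion is Proposition 4.2.

In ii), sufficiency follows from Theorem 3.3 and Proposition 4.1. For necessity, let $\operatorname{codim}\operatorname{Sing}\mathcal E\ge h$. The pull-back of $\mathcal E$ to $Y_{\mathfrak p}$ is then locally free for each critical $\mathfrak p$. By Proposition 4.2, the pull-back of (3) satisfies the hypothesis of Proposition 3.1 when $h$ is even. So (W) holds.

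For iii), a locally free $\mathcal E$ forces $C$ to be locally Cohen–Macaulay. If $h=\infty$, then $C$ has no intermediate cohomology and i) applies. So let $h=n+1$. By ii) we need only interpret (W) when $n=2r+1$.

Put $\ell=d+m-n-1$ and $M=H^r(Y,N)=\bigoplus_aH^r(\mathcal I_C(a))$. We have $J_\ell=k$ and $J_a=0$ for $a>\ell$. The pairings $M_a\times M_{\ell-a}\to k$ are those of Serre duality on $G$, and are perfect.

If (W) holds, Lemma 1.5 gives a graded isotropic $U\subset M$ of half the dimension. The inequalities $\dim U_a+\dim U_{\ell-a}\le\dim M_a$ must all be equalities. So $U_\varrho$ is Lagrangian in $M_\varrho$ when $\ell=2\varrho$. Conversely, take $\bigoplus_{a>\ell/2}M_a$, and add a Lagrangian subspace of $M_\varrho$ if $\ell=2\varrho$. This is an isotropic submodule of half the length, hence Lagrangian.

Suppose finally that every element of $k$ is a square. Then every nondegenerate symmetric or skew-symmetric space of dimension $\ge2$ contains an isotropic vector $x\ne0$. By induction, passing to $x^\perp/kx$, such a space has a Lagrangian subspace exactly when its dimension is even. By Serre duality on $G$,

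$$\dim M_\varrho\equiv\chi(\mathcal F_G(\varrho))=\chi(\mathcal O(\varrho))-\chi(\mathcal O(\varrho-m))-\chi(\mathcal O_C(\varrho))\pmod2.\qquad∎$$

## 5. Self-linked subschemes for which (W) fails

**Example 5.1.** Let $\operatorname{char}k=2$, and let $C\subset\mathbb P^3$ be the double line with ideal $I=(x^2,xy,y^2,xz^a+yw^a)$, $a\ge1$. The self-linkage of double lines in characteristic 2 is due to Migliore [Mi]. Here $I^2\subset(x^2,y^2)$, and comparing degrees gives $(x^2,y^2):I=I$.

We have $\varrho=0$ and $\chi(\mathcal O_C)=a+1$, so $\chi(\mathcal F_G)=-a$. Hence $\mathcal E$ can be taken locally free exactly when $a$ is even. For odd $a$, one singular point is necessary and sufficient.

The next proposition covers every case in which (W) is not automatic. For $n=5$ and $h=6$ an example is already in [E–P–W].

**Proposition 5.2.** *Let $4\le h=2r+2\le n+1$, and assume that $r$ is even or $\operatorname{char}k=2$. Then there is a self-linked $C\subset\mathbb P^n_k$, with this value of $h$, which does not satisfy (W).*

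*Proof.* It suffices to find, for $n=2r+1$, a locally Cohen–Macaulay self-linked $C$ with $\bigoplus_aH^r(\mathcal I_C(a))$ of length one. Indeed, a module of odd length has no Lagrangian submodule. A cone over $C$ has the single critical prime $(x_0,\dots,x_{2r+1})$, where the local cohomology again has length one.

We start from one of the standard unimodular forms (see [Ku]). Let $\Pi\cong\mathbb P^{2r}$ be a hyperplane. Under our assumption the wedge product on $\Omega^r_\Pi$ is symmetric. So $N=\bigoplus_aH^0(\Omega^r_\Pi(a))$ is a quadratic module, with $e=n+1$, $h(N)=n+1$ and $H^r(Y,N)=k$.

Choose a free module $E_0$ mapping onto $N$, and lift the Gram matrix of $\phi$ to a symmetric matrix. By Remark 2.3 we may assume the resulting lifting nondegenerate. The module $N'$ of Lemma 2.2 is, on $Y$, the cokernel of $\psi\colon K\to E_0^*$. Hence $H^r(Y,N')\cong H^{r+1}(Y,K)\cong k$.

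We claim that after further bordering $N'$ is cyclic at all primes $\mathfrak q$ of height one. The map $K\to E_0\oplus E_0^*$, $u\mapsto(u,\psi u)$, has torsion-free cokernel $E_0+E_0^\#$. So it stays injective over the residue field of $\mathfrak q$. By symmetry and a dimension count, $\ker\psi(\mathfrak q)\subset E_0(\mathfrak q)$ is the annihilator of $\operatorname{im}\psi(\mathfrak q)$.

Bordering replaces $\psi$ by $\left(\begin{smallmatrix}\psi&z\\ z|_K&c\end{smallmatrix}\right)$. If $z(\mathfrak q)\notin\operatorname{im}\psi(\mathfrak q)$, then $z$ is nonzero on $\ker\psi(\mathfrak q)$, and the corank at $\mathfrak q$ drops by one. In any case it grows by at most one. By prime avoidance, some $z$ of large degree satisfies this condition at all minimal primes of $N'$. We can then choose $c$ so that the determinant stays nonzero. The largest corank in height one thus decreases until it equals 1, which proves the claim.

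Let $g$ generate the annihilator of $N'$. Choose $\lambda\in N'$ of large degree which generates $N'$ at its minimal primes. The map $j=g\phi'(\lambda,\cdot)\colon N'\to S/(g)$ is bijective at these primes, hence injective. Write its image as $I/(g)$, and let $f$ be a form lifting $j(\lambda)$. Then $f$ is coprime to $g$, and

$$j(u)j(v)=f\cdot g\phi'(u,v),$$

as one checks at the minimal primes. Since $\phi'$ is perfect, the identification in the proof of Proposition 1.1 gives $(f,g):I=I$. So $I$ defines a pure self-linked subscheme of codimension 2. As $I/(g)$ is a twist of $N'$, it has the required properties. ∎
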